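\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\keyword}[1]{\textbf{#1}}

\title[The Laurent phenomenon for polygonal cluster algebras]{A Short Proof of the Laurent Phenomenon for Polygonal Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two structural theorems on the noncommutative polygonal cluster algebras of Greenberg, Kaufman, Niemeyer and Wienhard: mutation induces an isomorphism of seed algebras, and cluster variables are noncommutative Laurent polynomials. The Laurent phenomenon follows from one congruence and a one-parameter deformation. The argument needs no coprimality and no mutations outside the given sequence. It works in any ring with two commuting anti-involutions, and it extends to mixed quivers.
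\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The Laurent phenomenon of Fomin and Zelevinsky \cite{FZ} says that repeated mutation produces no denominators other than monomials in the initial variables. Berenstein and Retakh proved a noncommutative counterpart for triangulated surfaces \cite{BR18}. Greenberg, Kaufman, Niemeyer and Wienhard \cite{GKNW} passed from triangles to arbitrary polygons, with the aim of finding coordinates for $\Theta$-positive representations into $\mathrm{Spin}(p,q)$; see also the survey \cite{W}.

Their starting datum is an \emph{ST-compatible quiver} $Q$, or equivalently a decorated tiling of a surface. Every variable has a central norm. The role of the ambient field is played by a \emph{seed algebra} $\mathcal S_Q$, defined by generators and relations. Only certain mutations, called \emph{admissible}, are allowed.

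\subsection{Main Results}

We reprove the following two theorems of \cite[\S6.3, \S6.5]{GKNW}.

\begin{theorem*}[\ref{thm:iso}]
If $Q'$ arises from an ST-compatible quiver $Q$ by an admissible mutation, then the exchange relation defines an isomorphism $\mathcal S_{Q'}\cong\mathcal S_Q$.
\end{theorem*}

\begin{theorem*}[\ref{thm:laurent}]
Every cluster variable in $\mathcal S_Q$ is a noncommutative Laurent polynomial, with integer coefficients, in the variables of the initial seed.
\end{theorem*}

The original proof of the second theorem computes how an intermediate mutation alters an exchange relation, and then appeals to relative primality of norms, as in the commutative theory. This is a delicate route. Divisibility in a seed algebra is not easy to control, and the usual induction leaves the given sequence of mutations, which may violate admissibility.

We avoid both issues by proving more. For \emph{every} interior arc $k$, all cluster variables lie in an explicit subring $U_k$ of the Laurent ring. If the first mutation is at $j$, a single congruence shows by induction that they lie in $U_k$ with the norm of the new variable at $j$ inverted. We then insert a parameter $q$ that turns this norm into a polynomial with invertible constant term. Dividing by such a polynomial cannot create new coefficients, and this finishes the proof.

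The computations become short once we adjoin one element $e$ to the ambient ring. Labels of paths then multiply like holonomies, and transition maps become conjugations. From \cite{GKNW} we take only the set-up, which we restate in full.

\begin{remark}
Several ingredients come from earlier work. The addition formulas \eqref{eq:left} and \eqref{eq:right} are those of \cite{GKNW}, which extend the additivity of angles in \cite{BR18}. The element $e$ imitates the distinguished vector in the Clifford algebra evaluations of \cite[\S6.6]{GKNW}, and Lemma~\ref{lem:cong} condenses the two computations of \cite[\S6.5]{GKNW}. The commutative rings $U_k$ appear in the study of upper bounds by Berenstein, Fomin and Zelevinsky \cite{BFZ}. Membership in an explicit subring is also how the Kontsevich conjecture is proved in \cite{BR11}. Extra frozen variables are a standard way to obtain coprimality \cite[\S3.3]{FWZ}; here one of them is used to dispense with it.
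\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:warmup} previews the argument for commuting variables. Section~\ref{sec:tilings} contains the combinatorial definitions. Section~\ref{sec:seeds} introduces seeds and proves the isomorphism theorem. The Laurent phenomenon is proved in Section~\ref{sec:laurent}, and mixed quivers are treated in Section~\ref{sec:mixed}.

\section{Warm-Up: Commuting Variables}\label{sec:warmup}

This section is a guide and is not used later. Put $[z]_+=\max(z,0)$. Recall that the mutation at $j$ of a skew-symmetric integer matrix $\eps$ is the skew-symmetric matrix
\begin{equation}\label{eq:matrix}
\eps'_{ik}=\begin{cases}-\eps_{ik}& j\in\{i,k\},\\
\eps_{ik}+[\eps_{ij}]_+[\eps_{jk}]_+-[-\eps_{ij}]_+[-\eps_{jk}]_+&\text{otherwise,}\end{cases}
\end{equation}
and that this operation is an involution. For commuting variables the exchange relation is $x_jx_j'=M^++M^-$, where $M^\pm=\prod_i x_i^{[\pm\eps_{ij}]_+}$.

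Let $t_0,\dots,t_p$ be a sequence of seeds whose variables are units of a commutative ring $S$, and let $y$ be a variable of $t_p$. We claim that $y$ lies in
\[
U_k(t_0)=\Z[x_k,\ x_k',\ x_i^{\pm1}\ (i\ne k)]
\]
for every $k$. Let $t_1=\mu_j(t_0)$. For $k=j$ the claim follows by induction, since $U_j(t_1)=U_j(t_0)$.

Let $k\neq j$, and let $M$ be one of $M^\pm$ that does not contain $x_k$. Up to a monomial in the other variables, $x_kx_k'$ equals $1+\prod_ix_i^{\eps_{ik}}$. Mutation at $j$ multiplies this product by $(x_jx_j'/M)^{\eps_{kj}}$, which is $1$ modulo $x_k$. Hence $U_k(t_1)\subset U_k(t_0)[1/x_j']$.

Now add a frozen variable $q$ that multiplies the other monomial at $j$. Then $x_j'$ becomes a polynomial in $q$ whose constant term $M/x_j$ is a unit of $U_k(t_0)$. By the previous paragraph and induction, $y(q)$ is a Laurent series in $q$ with coefficients in $U_k(t_0)$. By the case $k=j$, it is a Laurent polynomial in $q$. Setting $q=1$ gives the claim.

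\section{Tiled Quivers}\label{sec:tilings}

\subsection{Tilings and flips}

\begin{definition}
A \keyword{tiling} is a finite set of polygons, monogons and digons included, with some pairs of sides glued to form an oriented surface. No polygon is glued to itself. After gluing, the sides are called \keyword{arcs}; an arc is \keyword{interior} if it borders two polygons. Each arc is oriented, and each corner of each polygon is colored \keyword{even} or \keyword{odd}.

The \keyword{angle skeleton} is the graph that has a vertex at both ends of every arc, an edge along every arc, and an edge across every corner. The \keyword{parity} of a path in it is the number of arcs and odd corners it traverses, modulo $2$. We require the boundary of every polygon to be odd.
\end{definition}

For arcs $i\ne k$, let $m_{ik}\in\{0,1,2\}$ be the number of polygons having both as sides.

\begin{definition}
A \keyword{tiled quiver} $Q$ is a tiling with a skew-symmetric integer matrix $\eps$, indexed by the arcs, such that $\eps_{ik}\equiv m_{ik}\pmod 2$ whenever $k$ is interior and $i\neq k$.

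An interior arc $j$ is \keyword{mutable} if in both adjacent polygons the other sides, read clockwise from $j$, consist of sides $i$ with $\eps_{ij}<0$ followed by sides $i$ with $\eps_{ij}>0$. Either group may be empty.
\end{definition}

Let $j$ be mutable, running from a vertex $1$ to a vertex $3$. Each adjacent polygon has one corner that separates the two groups. Subdivide these corners by a vertex $2$ on the left of $j$ and a vertex $4$ on the right. We obtain four paths
\[
a\colon1\to2,\qquad b\colon2\to3,\qquad c\colon3\to4,\qquad d\colon4\to1,
\]
as in Figure~\ref{fig:flip}. Arcs on $a$ and $c$ have $\eps_{ij}<0$, and arcs on $b$ and $d$ have $\eps_{ij}>0$. Since $ab$ and $cd$ are even, there is a unique way to color the half-corners so that all four paths are odd.

\begin{definition}
The \keyword{mutation} $\mu_j(Q)$ is obtained as follows. Replace $j$ by an arc from $2$ to $4$, again called $j$. Merge the corners meeting at $1$, and those meeting at $3$, adding their parities. Mutate $\eps$ by \eqref{eq:matrix}.
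\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=1.25]
\begin{scope}
\node (1) at (-1.2,0) {$1$}; \node (2) at (0,1.1) {$2$};
\node (3) at (1.2,0) {$3$}; \node (4) at (0,-1.1) {$4$};
\draw[->] (1) -- node[above left] {$a$} (2);
\draw[->] (2) -- node[above right] {$b$} (3);
\draw[->] (3) -- node[below right] {$c$} (4);
\draw[->] (4) -- node[below left] {$d$} (1);
\draw[->] (1) -- node[above] {$x$} (3);
\end{scope}
\draw[->] (1.9,0) -- node[above] {$\mu_j$} (2.7,0);
\begin{scope}[shift={(4.6,0)}]
\node (1) at (-1.2,0) {$1$}; \node (2) at (0,1.1) {$2$};
\node (3) at (1.2,0) {$3$}; \node (4) at (0,-1.1) {$4$};
\draw[->] (1) -- node[above left] {$a$} (2);
\draw[->] (2) -- node[above right] {$b$} (3);
\draw[->] (3) -- node[below right] {$c$} (4);
\draw[->] (4) -- node[below left] {$d$} (1);
\draw[->] (2) -- node[right] {$x'$} (4);
\end{scope}
\end{tikzpicture}
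\caption{A mutation. The outer paths may contain any number of arcs.}
\label{fig:flip}
\end{figure}

\begin{lemma}\label{lem:flip}
The mutation $\mu_j(Q)$ is a tiled quiver. In it $j$ is mutable, with $(b,c,d,a)$ in place of $(a,b,c,d)$, and $\mu_j^2(Q)$ is $Q$ with $j$ reversed.
\end{lemma}

\begin{proof}
Each new polygon is bounded by three odd paths. It is not glued to itself, because the sign condition prevents an arc from lying on both $a$ and $d$, or on both $b$ and $c$.

The numbers $m_{ij}$ do not change. For $i\neq j$ let $i_a,i_b,i_c,i_d$ count the occurrences of $i$ on the four paths. Modulo $2$ we have $i_b+i_d\equiv[\eps_{ij}]_+$ and $i_a+i_c\equiv[-\eps_{ij}]_+$. So for distinct $i,k\neq j$,
\[
m'_{ik}-m_{ik}\equiv(i_b+i_d)(k_a+k_c)+(i_a+i_c)(k_b+k_d)\equiv\eps'_{ik}-\eps_{ik}.
\]
The last assertions follow from $\eps'_{ij}=-\eps_{ij}$ and Figure~\ref{fig:flip}.
\end{proof}

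\subsection{Comparison with ST-compatible quivers}

In \cite{GKNW} the seed algebra and the exchange relation of an ST-compatible quiver are defined through its decorated tiling \cite[\S5.2]{GKNW}. The arcs are the nodes, and the even and odd corners are called parallel and crossing. Each polygon contributes one arrow between any two of its sides. All other arrows come in ``commutative'' pairs, and there are no loops or $2$-cycles.

Let $\eps_{ik}$ be the number of arrows $i\to k$ minus the number of arrows $k\to i$, regardless of color. This gives a tiled quiver. Every interior arc $j$ is mutable, because its two ``angle indicators'' mark the corners that separate outgoing from incoming arrows.

An admissible mutation acts on $\eps$ by \eqref{eq:matrix}, and on the tiling by the flip of Figure~\ref{fig:flip} \cite[\S5.3]{GKNW}. The rule given there for the new corners makes $a,b,c,d$ odd. Indeed, the new corner next to the side $i$ repeats the parity of the path from the old arc $j$ to $i$; when one of the four paths has no arcs, the parity of the new polygon forces the color. Admissibility also demands that the result be ST-compatible, which we will not need. It is therefore enough to prove both theorems for tiled quivers.

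\section{Seeds and Seed Algebras}\label{sec:seeds}

\subsection{Holonomy}

Let $S$ be a ring with commuting anti-involutions $\sigma$ and $\tau$, and let $Z$ be the ring of central elements fixed by both. Form the $\Z/2\Z$-graded ring
\[
\hat S=S\oplus Se,\qquad e^2=1,\qquad eXe=\sigma\tau(X)\quad(X\in S).
\]
Then $Z$ is central in $\hat S$, and $\tau$ extends to an anti-involution $g\mapsto\bar g$ of $\hat S$ with $\bar e=e$. The \keyword{norm} of $g$ is $N(g)=g\bar g$. The units with norm in $Z$ form a group, on which $N$ is multiplicative and $g^{-1}=\bar g/N(g)$.

Suppose each arc $i$ of a tiled quiver carries a unit $X_i\in S$ with $n_i:=N(X_i)\in Z$. Put $x_i=eX_i$, so that $N(x_i)=n_i$. The \keyword{holonomy} of a path in the angle skeleton is the product, from left to right, of the following factors:
\begin{itemize}
\item $x_i$ for the arc $i$ traversed forwards, and $\bar x_i$ for it traversed backwards;
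\item $1$ for an even corner, and $e$ for an odd corner.
\end{itemize}
We use the same letter for a path and its holonomy. Reversing a path applies the bar.

The \keyword{angle space} $V_u$ at a vertex $u$ is the $Z$-span of the elements $\gamma^{-1}\omega\gamma$, where $\omega$ is the clockwise boundary of a polygon, based at any of its vertices, and $\gamma$ is a path from that vertex to $u$. Thus $\gamma^{-1}V_u\gamma=V_{u'}$ for every path $\gamma\colon u\to u'$.

\begin{definition}\label{def:seed}
The data $t=(Q,(X_i))$ form a \keyword{seed} in $S$ if $\bar v=v$ and $v^2\in Z$ for every element $v$ of every angle space.
\end{definition}

Equivalently, all boundaries $\omega$ are fixed by the bar, and $vw+wv\in Z$ for any two of the elements $\gamma^{-1}\omega\gamma$ at the same vertex.

\begin{remark}\label{rem:dictionary}
These are the relations of \cite[\S6.2]{GKNW}. A path of parity $\ell$ with canonical label $L$ has holonomy $Le^{\ell}$. So a polygon with canonical angle $\Delta$ has boundary $\Delta e$, and the transition map along $\gamma$ is conjugation by $\gamma$. For $v=\Delta e$ and $w=\Delta'e$ we have $\bar v=\sigma(\Delta)e$ and $v\bar w+w\bar v=\Delta\tau(\Delta')+\Delta'\tau(\Delta)$.
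\end{remark}

\begin{convention}
Reversing an arc $i$ and replacing $X_i$ by $\sigma(X_i)$, that is, $x_i$ by $\bar x_i$, changes no holonomy. We identify seeds related in this way.
\end{convention}

\subsection{Mutation of variables}

Let $j$ be mutable, and write $x=x_j$ and $n=n_j$. Put
\[
I=\prod_{\eps_{ij}>0}n_i^{(\eps_{ij}-m_{ij})/2},\qquad
O=\prod_{\eps_{ij}<0}n_i^{(-\eps_{ij}-m_{ij})/2},\qquad
M^\pm=\prod_in_i^{[\pm\eps_{ij}]_+}.
\]
The exponents are nonnegative integers; in $I$ and $O$ they count commutative arrows. We have
\begin{equation}\label{eq:M}
M^+=I^2N(b)N(d),\qquad M^-=O^2N(a)N(c).
\end{equation}
The new variable $x'=eX'$ is defined by the \keyword{exchange relation}
\begin{equation}\label{eq:exchange}
n\,x'=I\,b\,\bar x\,\bar d+O\,\bar a\,x\,c.
\end{equation}
With $b=eA$, $\bar a=eB$, $\bar d=eC$ and $c=eD$, this is the formula $X'=I\,AX_j^{-1}C+O\,B\sigma(X_j)^{-1}D$ of \cite[\S6.3]{GKNW}. Reversing $j$ replaces $(a,b,c,d,x)$ by $(c,d,a,b,\bar x)$ and $x'$ by $\bar x'$, in keeping with our convention.

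Multiplying out gives the boundaries of the two new polygons:
\begin{align}
n\,(a\,x'd)&=I\,N(d)\,(a\,b\,\bar x)+O\,N(a)\,(x\,c\,d),\label{eq:left}\\
n\,(c\,\bar x'b)&=I\,N(b)\,(c\,d\,x)+O\,N(c)\,(\bar x\,a\,b).\label{eq:right}
\end{align}
On the right we see the boundaries of the old polygons, based at $1$ and at $3$ respectively.

\begin{proposition}\label{prop:mutation}
The norm $n'=N(x')$ lies in $Z$. If it is a unit, then replacing $x$ by $x'$ gives a seed $\mu_j(t)$ on $\mu_j(Q)$, and $\mu_j^2(t)=t$.
\end{proposition}

\begin{proof}
Put $v=ab\bar x$, $w=xcd$ and $z=ax'd$. By \eqref{eq:left} we have $z\in V_1$. Hence $N(d)\,an'\bar a=z\bar z=z^2\in Z$, and $n'=z^2/(N(a)N(d))\in Z$.

Assume $n'$ is a unit. Then $z$ and $x'$ are units. Conjugation by $z$ preserves $V_1$, because for $y\in V_1$
\[
z^{-1}yz=\frac{yz+zy}{z^2}\,z-y .
\]
Put $V_2=a^{-1}V_1a$ and $V_4=dV_1d^{-1}$. Since $x'=a^{-1}zd^{-1}$, we get $x'^{-1}V_2\,x'=V_4$. So the old spaces are carried to one another along all paths of the new skeleton. They contain the boundaries of the new polygons, by \eqref{eq:left} and \eqref{eq:right}. They therefore contain the new angle spaces, and $\mu_j(t)$ is a seed.

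A second mutation exchanges $I$ and $O$. By Lemma~\ref{lem:flip} it produces $x''$ with $n'x''=O\,c\,\bar x'\bar a+I\,\bar b\,x'd$. From $\bar z=z$ and $\bar v=v$ we obtain
\[
c\,\bar x'\bar a=\frac{cd\,z}{N(d)}=\frac{x^{-1}wz}{N(d)},\qquad
\bar b\,x'd=\frac{\bar b\,\bar a\,z}{N(a)}=\frac{x^{-1}vz}{N(a)}.
\]
Now \eqref{eq:left} gives $n'x''=x^{-1}nz^2/(N(a)N(d))=n'\bar x$. So $x''=\bar x$, and it sits on the reversed arc.
\end{proof}

Whenever we speak of the seed $\mu_j(t)$, it is understood that $j$ is mutable and $n'$ is a unit.

\subsection{Seed algebra}

Let $R_Q$ be the $\Q$-algebra with commuting anti-involutions $\sigma,\tau$ generated by units $X_i,\sigma(X_i),\tau(X_i),\sigma\tau(X_i)$, subject to the relations saying that $(Q,(X_i))$ is a seed. Any seed on $Q$ in a $\Q$-algebra $S$ defines a homomorphism $R_Q\to S$ respecting $\sigma$ and $\tau$. The \keyword{seed algebra} $\mathcal S_Q$ is the localization of $R_Q$ by its center, that is, at its central non-zero-divisors.

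\begin{theorem}\label{thm:iso}
Let $j$ be mutable in $Q$, and let $Q'=\mu_j(Q)$. There is an isomorphism $\mathcal S_{Q'}\to\mathcal S_Q$, respecting $\sigma$ and $\tau$, which sends the generator at $j$ to $X'$ and the generator at $i\neq j$ to $X_i$.
\end{theorem}

\begin{proof}
Let $n'\in R_Q$ and $n''\in R_{Q'}$ be the norms of the elements given by the exchange relations at $j$. By Proposition~\ref{prop:mutation}, mutation defines homomorphisms
\[
R_{Q'}\to R_Q[1/n'],\qquad R_Q\to R_{Q'}[1/n''].
\]
Since $\mu_j$ is an involution on seeds, they send $n''$ and $n'$ to the norms of the generators at $j$, and they extend to mutually inverse isomorphisms $R_{Q'}[1/n'']\cong R_Q[1/n']$.

We claim that $n'$ is not a zero-divisor. For each arc $i$, the algebra $R_Q$ is graded by giving the four generators at $i$ degree $1$ and all others degree $0$. The two terms in \eqref{eq:exchange} are homogeneous units, and their degrees differ by $\eps_{ij}$. If some $\eps_{ij}\ne0$, then the top component of $n'$ is a unit, and the claim follows. Otherwise both polygons at $j$ are monogons. Then $a=b=c=d=e$ and $\bar x=x$, so $x'=2ex^{-1}e$ is a unit.

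Consequently the central elements of $R_Q[1/n']$ are the fractions $z/n'^{\,r}$ with $z$ central in $R_Q$, and such a fraction is a zero-divisor exactly when $z$ is. So $R_Q$ and $R_Q[1/n']$ have the same localization by the center. The same holds for $Q'$.
\end{proof}

\begin{remark}
In \cite{GKNW} the nonzero polynomials in the $n_i$ are inverted before the relations are imposed. The gradings above show that these are not zero-divisors in $R_Q$, so the result is the same. The proof also applies if localizing by the center is taken to mean inverting all nonzero central elements.
\end{remark}

The \keyword{cluster variables} of $Q$ are the images in $\mathcal S_Q$ of generators under compositions of these isomorphisms. In other words, they are the variables of the seeds obtained by repeatedly mutating the seed $(Q,(X_i))$ in $\mathcal S_Q$.

\section{Laurent Phenomenon}\label{sec:laurent}

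\subsection{Exchange elements}

Let $k$ be an interior arc of a seed $t$, mutable or not. Let $l$ and $r$ be the paths from the start of $k$ to its end that go around the left and the right polygon. Neither contains $k$.

\begin{definition}
The \keyword{exchange element} at $k$ is
\[
E_k(t)=x_k+\lambda\,l\,\bar x_k\,r,\qquad\text{where}\quad \lambda=\prod_{i\ne k}n_i^{(\eps_{ik}-m_{ik})/2}.
\]
Let $U_k(t)$ be the smallest bar-stable subring of $\hat S$ containing
\[
e,\qquad x_i^{\pm1}\ (i\ne k),\qquad x_k,\qquad E_k(t)/n_k .
\]
\end{definition}

Reversing $k$ replaces $E_k$ by $\bar E_k$, so $U_k$ does not depend on orientations.

For a mutable arc $j$ we have $l=ab$, $r=\bar d\bar c$ and $\lambda=I/(O\,N(a)N(c))$. The exchange relation then reads $x_j'=O\,\bar a\,(E_j/n_j)\,c$. Hence $x_j'$ may replace $E_j/n_j$ as a generator of $U_j(t)$. Since $\mu_j$ is an involution, it follows that
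\begin{equation}\label{eq:U}
U_j(\mu_j(t))=U_j(t).
\end{equation}

\begin{lemma}\label{lem:cong}
Let $t'=\mu_j(t)$, and let $k\ne j$ be an interior arc. Let $A\subset\hat S$ be a bar-stable subring that contains $e$, $x_k$, $(x_j')^{\pm1}$ and all $x_i^{\pm1}$ with $i\ne k$. Then
\[
E_k(t')\equiv E_k(t)\pmod{n_kA}.
\]
\end{lemma}

\begin{proof}
The statement is symmetric in $t$ and $t'$, so we may assume $s:=\eps_{kj}\ge0$. Then $k$ does not lie on $a$ or $c$, and $n_k$ does not occur in $O$ or $M^-$. Put $m=m_{kj}\le s$ and $\theta=nn'/M^-$, where $n=n_j$ and $n'=N(x_j')$. Primes refer to $t'$, and all congruences are modulo the bar-stable ideal $n_kA$.

\emph{Step 1: the polygons at $k$.}
Suppose $k$ lies on $b$. Then $n_k$ divides $N(b)$, so \eqref{eq:right} gives
\[
c\,\bar x'b\equiv\kappa\,\bar x\,a\,b,\qquad \kappa=O\,N(c)/n .
\]
If $k$ lies on $d$, then \eqref{eq:left} gives $ax'd\equiv\kappa\,xcd$ with $\kappa=O\,N(a)/n$. In either case we conjugate by the part of $b$ or $d$ that follows $k$, which is a unit of $A$. We find that the boundary of this polygon, read clockwise and ending with $k$, is multiplied by $\kappa$ modulo $n_kA$. By \eqref{eq:M}, in both cases
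\begin{equation}\label{eq:kappa}
\kappa^2=\theta^{-1}\,\frac{N(\text{new boundary})}{N(\text{old boundary})}.
\end{equation}
A polygon at $k$ that does not border $j$ is unchanged, and for it we put $\kappa=1$.

The two clockwise boundaries ending with $k$ are $l\bar x_k$ and $\bar rx_k$. So $l'\bar x_k\equiv\kappa_l\,l\bar x_k$ and, after applying the bar, $\bar x_kr'\equiv\kappa_r\,\bar x_kr$. Together these give
\begin{equation}\label{eq:paths}
l'\bar x_kr'\equiv\kappa_l\kappa_r\,l\,\bar x_kr .
\end{equation}

\emph{Step 2: the coefficient.}
By \eqref{eq:matrix} we have $\eps'_{jk}=s=-\eps_{jk}$, and $\eps'_{ik}=\eps_{ik}-s[-\eps_{ij}]_+$ for $i\ne j$. Therefore
\begin{equation}\label{eq:column}
\prod_i(n_i')^{\eps'_{ik}}=\theta^{s}\prod_in_i^{\eps_{ik}} .
\end{equation}
We have $\lambda^2=\prod_in_i^{\eps_{ik}}/(N(l)N(r))$, and \eqref{eq:kappa} applies to exactly $m$ of the two polygons at $k$. It follows that $(\lambda'\kappa_l\kappa_r)^2=\lambda^2\theta^{s-m}$. This identity already holds for formal Laurent monomials in the symbols $n_i$ and $n'$, so we may take square roots:
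\[
\lambda'\kappa_l\kappa_r=\lambda\,\theta^{(s-m)/2}.
\]
If $s=m$, then \eqref{eq:paths} finishes the proof. If $s>m$, then $n_k$ divides $I$, so $nx'\equiv O\,\bar axc$. Taking norms gives $nn'\equiv M^-$. Thus $\theta\equiv1$, and again \eqref{eq:paths} finishes the proof.
\end{proof}

\subsection{Proof of the Laurent phenomenon}

\begin{theorem}\label{thm:laurent}
Let $t_0,\dots,t_p$ be seeds in any ring $S$, each obtained from the previous one by a mutation. Then every variable $x_i$ of $t_p$ lies in $U_k(t_0)$, for every interior arc $k$.

In particular, every cluster variable in $\mathcal S_Q$ is an integer linear combination of words in the initial variables $X_i,\sigma(X_i),\tau(X_i),\sigma\tau(X_i)$ and their inverses.
\end{theorem}

\begin{proof}
We use induction on $p$, for all rings and all seeds at once. The case $p=0$ is clear. Let $t_1=\mu_j(t_0)$, and let $y$ be a variable of $t_p$. For $k=j$ the claim follows from the induction hypothesis and \eqref{eq:U}. Fix an interior arc $k\ne j$ and put $A=U_k(t_0)$.

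\emph{Step 1: deformation.}
Pass to the power series ring $S[[q-1]]$, where $q$ is central and fixed by $\sigma$ and $\tau$. It contains $S[q^{\pm1}]$. Add to $t_0$ a disjoint monogon, with an even corner and a side $\infty$, and put
\[
X_\infty=q,\qquad
\eps_{\infty j}=\begin{cases}2&\eps_{kj}\ge0,\\-2&\eps_{kj}<0,\end{cases}\qquad
\eps_{\infty i}=0\quad(i\ne j).
\]
This is a seed $\tilde t_0$, since the angle spaces of the monogon are spanned by $eq$.

The new arc affects neither the polygons nor the matrix entries of the old arcs along our sequence. It only inserts powers of $q$ into the exchange relations, so setting $q=1$ recovers the original ones. A power series with invertible constant term is invertible. Hence the same mutations produce seeds $\tilde t_1,\dots,\tilde t_p$, and $y$ lifts to a variable $\tilde y$ with $\tilde y|_{q=1}=y$. By the case $k=j$, applied to this sequence,
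\begin{equation}\label{eq:poly}
\tilde y\in U_j(\tilde t_0)\subset\hat S[q^{\pm1}].
\end{equation}

\emph{Step 2: the only denominator.}
The first new variable $\tilde x'$ is obtained from \eqref{eq:exchange} by multiplying one term by $q^2$. By our choice of sign, the other term does not involve the arc $k$, so it is a unit of $A$. Therefore $f=N(\tilde x')$ is a central polynomial in $A[q]$ whose constant term is a unit of $A$.

The ring $A'=A[q^{\pm1},f^{-1}]$ satisfies the hypotheses of Lemma~\ref{lem:cong} for $\tilde t_0$ and $\tilde t_1$. Since $\eps_{\infty k}=0$, we have $E_k(\tilde t_0)=E_k(t_0)\in n_kA$. The lemma gives $E_k(\tilde t_1)\in n_kA'$, and so $U_k(\tilde t_1)\subset A'$. By the induction hypothesis $\tilde y\in A'$. That is, for some $h\ge0$,
\begin{equation}\label{eq:denominator}
f^h\tilde y\in A[q^{\pm1}].
\end{equation}

\emph{Step 3: comparing coefficients.}
By \eqref{eq:poly} we can write $\tilde y=\sum_\nu y_\nu q^\nu$, a finite sum with $y_\nu\in\hat S$. Suppose some $y_\nu\notin A$, and take $\nu$ minimal. The coefficient of $q^\nu$ in $f^h\tilde y$ is $f(0)^hy_\nu$ plus an element of $A$. As $f(0)$ is a unit of $A$, this contradicts \eqref{eq:denominator}. Hence $y=\sum_\nu y_\nu\in A$, and the induction is complete.

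Finally, $U_k(t_0)$ is contained in the ring generated by $e$ and all $x_i^{\pm1}$, $\bar x_i^{\pm1}$. Moving each $e$ to the right shows that this ring is $\Lambda\oplus\Lambda e$, where $\Lambda\subset S$ is generated by $X_i,\sigma(X_i),\tau(X_i),\sigma\tau(X_i)$ and their inverses. So if $y=eY$ with $Y\in S$, then $Y\in\Lambda$.
\end{proof}

\section{Mixed Quivers}\label{sec:mixed}

The applications to $\mathrm{Spin}(p,q)$ in \cite{GKNW} use \keyword{mixed quivers}, which have \keyword{small nodes} in addition to the arcs. A small node $z$ lies on no polygon and carries a unit $x_z=n_z\in Z$.

The matrix $\eps$ is now indexed by all nodes. Between nodes of the same kind it is skew-symmetric. For an arc $i$ and a small node $z$, the entry $\eps_{iz}$ is the signed number of arrows $i\to z$, and $\eps_{zi}=-2\eps_{iz}$. This shape is preserved by \eqref{eq:matrix}. The parity condition holds with $m_{zk}=0$. It survives mutation at a small node, which changes the columns of arcs by even numbers.

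Mutation at an arc is defined as before, with the products $I,O,M^\pm$ running over all nodes. Mutation at a small node $j$ keeps the tiling and replaces $n=n_j$ by $n'=(M^++M^-)/n$. For a small node $k$ we put
\[
E_k=1+\prod_in_i^{\eps_{ik}},
\]
and define $U_k$ by the same generators as before.

\begin{theorem}
Theorems~\ref{thm:iso} and~\ref{thm:laurent} hold for mixed quivers, with $j$ and $k$ allowed to be small.
\end{theorem}

\begin{proof}
The conditions on angle spaces do not involve small variables. So for a small node $j$, Proposition~\ref{prop:mutation} is immediate, and \eqref{eq:U} follows from $n'=M^-E_j/n$.

The algebra $R_Q$ acquires central generators $n_z^{\pm1}$, and in the grading attached to $z$ we give $n_z$ degree $2$. For a small node $j$, either $n'$ has a unit as top component in one of the gradings, or $n'=2/n$. The proof of Theorem~\ref{thm:iso} is otherwise unchanged.

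In Lemma~\ref{lem:cong}, the only new case is that $j$ or $k$ is small. Assume again $\eps_{kj}\ge0$, and put $s=-\eps_{jk}\geq 0$. The polygons at $k$, if there are any, do not change. By \eqref{eq:column}, the second summand of $E_k$ is multiplied by $\theta^s$ if $k$ is small, and by $\theta^{s/2}$ if $k$ is an arc. If $s>0$, then $n_k$ divides $M^+$ when $j$ is small, and divides $I$ when $j$ is an arc. In both cases $\theta\equiv1$.

In the proof of Theorem~\ref{thm:laurent}, if $j$ is small we take $\eps_{\infty j}=\pm1$ instead of $\pm2$, and let $f$ be the new variable at $j$. It again lies in $A[q]$ and has a unit of $A$ as constant term, which is all that Steps 2 and 3 use.
\end{proof}

\end{document}
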